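\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of convergence to a control problem on a network]{A short proof of the convergence of a perturbed control problem in the plane to a control problem on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An optimal control problem on the union $\Gamma$ of the two coordinate axes can be approximated by adding the drift $-\e^{-1}\nabla(x_1^2x_2^2)$ to a problem set in $\R^2$. Camar-Eddine, Chuberre, Haddou and Ley proved that the trajectories converge along subsequences and, in the Eikonal case, that the value functions converge locally uniformly. We give a short and elementary proof of these results. It rests on an explicit map which turns each perturbed trajectory into a nearby curve of $\Gamma$ obeying the original speed limit. The proof also shows that the value functions converge uniformly in the whole plane, with the sharp rate $\e^{1/3}$ for Lipschitz costs.
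\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Optimal control problems on networks are usually posed by admitting only the controls which keep the state on the network, see~\cite{acct13, imz13} and the book~\cite{bc24}. They can also be obtained as limits of problems in the plane. Achdou \& Tchou~\cite{at15} do so by confining the state to a thin neighborhood of a junction. Camar-Eddine, Chuberre, Haddou \& Ley~\cite{cchl25}, continuing the thesis~\cite{chuberre23}, leave the state free and add to the dynamics a drift $-\e^{-1}\nabla d$ pushing it toward the network $\Gamma=\{d=0\}$. For $d(x)=x_1^2x_2^2$, they describe the limits of the trajectories and prove, in the Eikonal case, that the value functions converge to the one of the problem on $\Gamma$.

The purpose of this note is to give a simpler proof of the three main theorems of~\cite{cchl25}, under the same assumptions. The idea is the following. The function $q(x)=x_1^2-x_2^2$ is a first integral of the drift, so no singular term appears when a function of $q$ is differentiated along a perturbed trajectory. Since $|x|^2=|q(x)|+2\dist(x,\Gamma)^2$, the gradient of
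\begin{equation}\label{rayon}
\sqrt{|q(x)|+2\delta^2}-\sqrt2\,\delta
\end{equation}
has norm at most $1$ in the $\delta$-neighborhood of $\Gamma$. For $\delta$ of order $\e^{1/3}$, every trajectory quickly enters this neighborhood and stays there. We then follow the trajectory by the point of the nearest branch whose distance to the origin is~\eqref{rayon}. This point moves continuously on $\Gamma$ and respects the speed limit of the unperturbed system, however often it changes branch.

This one construction replaces the $H^1$ estimates of~\cite[Lemma~3.5]{cchl25}, the four-step study of the initial jump~\cite[Lemmas~3.2 and~3.7]{cchl25}, and the tracking of trajectories region by region~\cite[Proposition~5.6, Lemmas~5.8 and~5.9]{cchl25}. We know of no earlier proof other than that of~\cite{cchl25}, and we use none of its lemmas. Beyond calculus for Lipschitz functions, we need only the Cauchy--Lipschitz, Arzel\`a--Ascoli and dominated convergence theorems.

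Several ingredients are not new. Removing a large drift by composing with the limit map of its flow is the method of Katzenberger~\cite{katzenberger91}, for a smooth manifold of equilibria. First integrals also serve as slow variables for Hamilton--Jacobi equations with a large Hamiltonian drift, see Kumagai~\cite{kumagai17} and Ishii \& Kumagai~\cite{ik19}. The conservation of $q$ by the gradient flow of $d$ and the resulting formula for the limit map are in~\cite[Proposition~B.2]{cchl25}, and an equivalent identity is used there inside the branches. From~\cite{cchl25} we also keep the scale $\e^{1/3}$ and the plan for comparing the value functions: track a trajectory for one inequality, reach the network quickly for the other. Our contribution is the regularization~\eqref{rayon} of the limit map, which is itself only $1/2$-H\"older continuous, and the derivation of all three theorems from it.

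The paper is organized as follows. Section~\ref{sec:results} contains the setting and the statements (Theorems~\ref{thm-traj}, \ref{thm-branch} and~\ref{thm-value}). The tracking curve is built in Section~\ref{sec:ode}. It is applied to the limit trajectories in Section~\ref{sec:limit} and to the value functions in Section~\ref{sec:value}. Appendix~\ref{sec:descent} computes the limit of the gradient descent.

\section{Setting of the problem and main results}\label{sec:results}

The network is
\[
\Gamma=\{x\in\R^2: x_1x_2=0\}=\{d=0\}=\{\nabla d=0\},\qquad\text{where } d(x)=x_1^2x_2^2 .
\]
It consists of the origin $O$ and the four branches $(0,\infty)e$, with $e\in\{\pm(1,0),\pm(0,1)\}$. We write $e^\perp$ for the vector $e$ rotated by $\pi/2$. For $x\in\R^2$, let
\begin{equation}\label{def-phi}
\overline x=\phi_d(x):=\lim_{t\to\infty}Z(t),\qquad\text{where } \dot Z=-\nabla d(Z),\quad Z(0)=x .
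\end{equation}
This limit exists and belongs to $\Gamma$ (Lemma~\ref{lem-descent}).

The controls are the elements of the set $\mathcal A$ of measurable maps from $(0,\infty)$ to a compact metric space $A$. The dynamics $f:\R^2\times A\to\R^2$ and the cost $\ell:\R^2\times A\to\R$ are continuous, and we assume throughout that
\begin{equation}\label{hyp}
\begin{array}{ll}
|f(x,a)|\le M, & |f(x,a)-f(y,a)|\le M|x-y|,\\
|\ell(x,a)|\le M, & |\ell(x,a)-\ell(y,a)|\le m_\ell(|x-y|),
\end{array}
\end{equation}
for a constant $M>0$ and a (nondecreasing) modulus of continuity $m_\ell$. Norms are Euclidean and $|f|_\infty=\sup|f|$.

Given $\e>0$, $x\in\R^2$ and $\alpha\in\mathcal A$, the perturbed trajectory $X^\e=X^{x,\alpha,\e}$ solves
\begin{equation}\label{ode}
\dot X^\e=f(X^\e,\alpha)-\frac1\e\nabla d(X^\e),\qquad X^\e(0)=x .
\end{equation}
For a fixed discount $\lambda>0$, we set
\[
k^\e(t)=\frac1\e\int_0^t\nabla d(X^\e)\,ds,\qquad
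V^\e(x)=\inf_{\alpha\in\mathcal A}\int_0^\infty e^{-\lambda t}\ell(X^{x,\alpha,\e},\alpha)\,dt .
\]

The three theorems below are Theorems~2.1, 2.2 and~2.3 of~\cite{cchl25}, with the addition of the estimate~\eqref{rate}.

\begin{theorem}[Limits of the trajectories]\label{thm-traj}
Let $x\in\R^2$ and $\alpha\in\mathcal A$.
\begin{enumerate}
\item Equation~\eqref{ode} has a unique solution $X^\e\in W^{1,\infty}_{\rm loc}[0,\infty)$.
\item Every sequence $\e_n\to0$ has a subsequence along which $(X^\e,k^\e)$ converges locally uniformly on $(0,\infty)$. Any such limit $(X,k)$, extended by $(x,0)$ at $t=0$, satisfies
\begin{equation}\label{skorokhod}
X(t)=x+\int_0^tf(X,\alpha)\,ds-k(t)\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, $X(t)\in\Gamma$ for $t>0$, $X(0^+)=\overline x$ and $k(0^+)=x-\overline x$.
\item If $x\in\Gamma$, the convergence is locally uniform on $[0,\infty)$ and $X,k$ are Lipschitz continuous on $[0,\infty)$, hence in $H^1_{\rm loc}[0,\infty)$.
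\item In all cases $X,k$ are Lipschitz continuous on $(0,\infty)$, hence in $H^1_{\rm loc}(0,\infty)$, and $|\dot X|,|\dot k|\le|f|_\infty$ a.e.
\end{enumerate}
\end{theorem}

The set of all these limits $X$ is denoted by $\omega(x,\alpha)$.

\begin{theorem}[Motion inside a branch]\label{thm-branch}
Let $X\in\omega(x,\alpha)$, let $(t_0,t_1)$ be a connected component of $\{t>0:X(t)\neq O\}$, and let $(0,\infty)e$ be the branch containing $X((t_0,t_1))$. For every finite $t\in(t_0,t_1]$,
\[
X(t)=X(t_0^+)+\int_{t_0}^t\langle f(X,\alpha),e\rangle e\,ds,\qquad
k(t)=k(t_0^+)+\int_{t_0}^t\langle f(X,\alpha),e^\perp\rangle e^\perp ds .
\]
Here $(X(t_0^+),k(t_0^+))$ equals $(\overline x,x-\overline x)$ if $t_0=0$, and $(O,k(t_0))$ if $t_0>0$.
\end{theorem}

There are two natural limit value functions. The first one is
\[
\overline V(x)=\inf\Big\{\int_0^\infty e^{-\lambda t}\ell(X,\alpha)\,dt:\ \alpha\in\mathcal A,\ X\in\omega(x,\alpha)\Big\}.
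\]
The second one is the value function of the problem constrained to the network,
\[
V_\Gamma(x)=\inf\int_0^\infty e^{-\lambda t}\ell(Y,\alpha)\,dt,\qquad x\in\Gamma,
\]
where the infimum runs over the $\alpha\in\mathcal A$ for which the solution of $\dot Y=f(Y,\alpha)$, $Y(0)=x$, never leaves $\Gamma$. They are compared in the Eikonal case
\begin{equation}\label{eikonal}
A=\overline B(0,1),\qquad f(x,a)=a,\qquad \ell(x,a)=\ell(x).
\end{equation}

\begin{theorem}[Limit of the value functions]\label{thm-value}
Assume~\eqref{hyp} and~\eqref{eikonal}.
\begin{enumerate}
\item $\overline V=V_\Gamma$ on $\Gamma$.
\item As $\e\to0$, $V^\e$ converges to $\overline V\circ\phi_d$ uniformly on $\R^2$. More precisely, for all $x\in\R^2$ and $\e>0$,
\begin{equation}\label{rate}
-10M\e^{1/3}-\frac1\lambda\, m_\ell(3\e^{1/3})\le V^\e(x)-V_\Gamma(\overline x)\le 28M\e^{1/3}.
\end{equation}
\end{enumerate}
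\end{theorem}

When $\ell$ is Lipschitz continuous, the error is $O(\e^{1/3})$. Example~\ref{ex-sharp} shows that this order cannot be improved.

\section{Estimates for the perturbed ODE~\eqref{ode}}\label{sec:ode}

For $y\in\R^2$, set
\[
q(y)=y_1^2-y_2^2,\qquad r(y)=\dist(y,\Gamma)=\min\{|y_1|,|y_2|\}.
\]
Since $\nabla d(y)=2y_1y_2(y_2,y_1)$ and $\nabla q(y)=2(y_1,-y_2)$, we have
\begin{equation}\label{ident}
\langle\nabla q,\nabla d\rangle=0,\qquad|\nabla q(y)|=2|y|,\qquad|y|^2=|q(y)|+2r(y)^2 .
\end{equation}
By Lemma~\ref{lem-descent}, the $i$-th coordinate of $\phi_d(y)$ is $\sgn(y_i)\sqrt{y_i^2-r(y)^2}$. Thus $\phi_d$ is continuous and
\begin{equation}\label{prop-phi}
|\phi_d(y)|^2=|q(y)|,\qquad|y-\phi_d(y)|\le\sqrt2\,r(y).
\end{equation}

In this section we fix $x\in\R^2$, $\alpha\in\mathcal A$, $\e>0$ and a number $L>0$ such that $|f|\le L$. We put
\begin{equation}\label{scales}
\delta=(L\e)^{1/3},\qquad
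\tau=\begin{cases}\delta/(2L)&\text{if }x\notin\Gamma,\\ 0&\text{if }x\in\Gamma,\end{cases}
\qquad w(t)=\max\big\{1,\sqrt{\tau/t}\big\}.
\end{equation}

\begin{lemma}[Existence and slow variable]\label{lem-exist}
Equation~\eqref{ode} has a unique solution $X^\e\in W^{1,\infty}_{\rm loc}[0,\infty)$. For all $t\geq 0$, we have $|X^\e(t)|\le|x|+Lt$ and
\begin{equation}\label{slow}
q(X^\e(t))=q(x)+\int_0^t\langle\nabla q(X^\e),f(X^\e,\alpha)\rangle\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{ode} is measurable in time. It is locally bounded and locally Lipschitz continuous in space, uniformly in time. So there is a unique maximal solution, which is global unless it blows up (see~\cite[Chapter~I]{hale80}). As $\langle y,\nabla d(y)\rangle=4d(y)\ge0$, we have $\frac{d}{dt}|X^\e|\le L$ a.e. This gives the bound and excludes blow-up. Formula~\eqref{slow} follows from $\langle\nabla q,\nabla d\rangle=0$.
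\end{proof}

\begin{lemma}[Distance to the network]\label{lem-dist}
We have $r(X^\e(t))\le\delta\,w(t)$ for all $t>0$. In particular, $r(X^\e(t))\le\delta$ for all $t\ge\tau$.
\end{lemma}

\begin{proof}
The function $u=r(X^\e)$ is locally Lipschitz continuous. Consider a time at which $u>\delta$, $u$ is differentiable and~\eqref{ode} holds. Choose $i$ with $|X^\e_i|=u$ at that time, and let $j$ be the other index. The nonnegative function $|X_i^\e|-u$ vanishes there, and so does its derivative. Hence
\begin{equation}\label{ineq-u}
\dot u\le L-\frac2\e|X^\e_i|(X^\e_j)^2\le\frac{\delta^3-2u^3}{\e}\le-\frac{u^3}{\e}\qquad\text{a.e. on }\{u>\delta\}.
\end{equation}
Let $t>0$. If $u(t)\le\delta$, there is nothing to prove. Otherwise $u>\delta$ on the whole of $[0,t]$, because $u$ decreases whenever it exceeds $\delta$. In particular $x\notin\Gamma$. By~\eqref{ineq-u}, $\frac{d}{dt}u^{-2}\ge2/\e$ a.e. on $[0,t]$, so that $u(t)^2\le\e/(2t)=\delta^2\tau/t$.
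\end{proof}

The next result is the heart of the paper.

\begin{proposition}[Tracking with the same speed limit]\label{prop-track}
There exists an $L$-Lipschitz curve $Y^\e:[0,\infty)\to\Gamma$ such that
\[
|Y^\e(0)-\overline x|\le3\delta\qquad\text{and}\qquad|X^\e(t)-Y^\e(t)|\le3\delta\quad\text{for all }t\ge\tau .
\]
\end{proposition}

\begin{proof}
Define the continuous map $\Phi:\R^2\to\Gamma$ by
\[
\Phi(y)=\frac{|\phi_d(y)|}{\sqrt{|q(y)|+2\delta^2}+\sqrt2\,\delta}\;\phi_d(y).
\]
By~\eqref{prop-phi}, $|\Phi|=\sqrt{|q|+2\delta^2}-\sqrt2\,\delta$, which lies between $|\phi_d|-\sqrt2\,\delta$ and $|\phi_d|$. Therefore
\begin{equation}\label{Phi-phi}
|\Phi-\phi_d|\le\sqrt2\,\delta .
\end{equation}

Let $P=\Phi(X^\e)$. Its norm $\rho=|P|$ is locally Lipschitz continuous. From~\eqref{slow}, \eqref{ident} and Lemma~\ref{lem-dist}, we get, almost everywhere,
\begin{equation}\label{speed}
|\dot\rho|\le\frac{L|X^\e|}{\sqrt{|q(X^\e)|+2\delta^2}}
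=L\,\sqrt{\frac{|q(X^\e)|+2r(X^\e)^2}{|q(X^\e)|+2\delta^2}}\le Lw .
\end{equation}
This bound passes from $\rho$ to $P$. Indeed, let $0\le s<t$. If $P$ avoids $O$ on $[s,t]$, then it stays in one branch by continuity, and $|P(t)-P(s)|=|\rho(t)-\rho(s)|$. If not, $\rho$ vanishes somewhere in $[s,t]$, and $|P(t)-P(s)|\le\rho(s)+\rho(t)\le\int_s^t|\dot\rho|$. In both cases,
\begin{equation}\label{lip-P}
|P(t)-P(s)|\le L\int_s^tw .
\end{equation}

Set $Y^\e(t)=P(\max\{t,\tau\})$. Since $w=1$ on $(\tau,\infty)$, this curve is $L$-Lipschitz. Since $L\int_0^\tau w=2L\tau\le\delta$, \eqref{lip-P} and~\eqref{Phi-phi} give
\[
|Y^\e(0)-\overline x|\le|P(\tau)-P(0)|+|\Phi(x)-\phi_d(x)|\le\delta+\sqrt2\,\delta\le3\delta .
\]
Finally, for $t\ge\tau$, \eqref{prop-phi}, \eqref{Phi-phi} and Lemma~\ref{lem-dist} give
\[
|X^\e(t)-Y^\e(t)|\le\sqrt2\,r(X^\e(t))+\sqrt2\,\delta\le3\delta . \qedhere
\]
\end{proof}

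\section{Properties of the limit trajectories}\label{sec:limit}

We apply Section~\ref{sec:ode} with $L=M$. Both $\delta$ and $\tau$ tend to $0$ with $\e$.

\begin{proof}[Proof of Theorem~\ref{thm-traj} (1)--(3)]
Part (1) is contained in Lemma~\ref{lem-exist}. The curves $Y^\e$ of Proposition~\ref{prop-track} are $M$-Lipschitz, take values in the closed set $\Gamma$, and satisfy $Y^\e(0)\to\overline x$. By the Arzel\`a--Ascoli theorem, every sequence $\e_n\to0$ has a subsequence along which they converge, locally uniformly on $[0,\infty)$, to an $M$-Lipschitz curve $Y$ in $\Gamma$ with $Y(0)=\overline x$. By Proposition~\ref{prop-track}, $X^\e\to Y$ locally uniformly on $(0,\infty)$. If $x\in\Gamma$, then $\tau=0$ and the convergence is locally uniform on $[0,\infty)$. Set $X(0)=x$ and $X=Y$ on $(0,\infty)$.

By~\eqref{ode},
\[
k^\e(t)=x+\int_0^tf(X^\e,\alpha)\,ds-X^\e(t),
\]
and $f(X^\e,\alpha)\to f(X,\alpha)$ in $L^1_{\rm loc}[0,\infty)$ by dominated convergence. So $k^\e$ converges, in the same sense as $X^\e$, to the function $k$ defined by~\eqref{skorokhod}. Both $X$ and $k$ are Lipschitz continuous on $(0,\infty)$, with $X(0^+)=\overline x$ and $k(0^+)=x-\overline x$. If $x\in\Gamma$, then $\overline x=x$ and there is no jump at $0$. Since the sequence $\e_n$ was arbitrary, every subsequential limit has these properties.
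\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-branch} and of Theorem~\ref{thm-traj} (4)]
By the bound of Lemma~\ref{lem-exist} and dominated convergence, \eqref{slow} holds for $t>0$ with $X$ in place of $X^\e$. Differentiating this identity and~\eqref{skorokhod}, we obtain
\[
f(X,\alpha)=\dot X+\dot k\qquad\text{and}\qquad\langle\nabla q(X),\dot k\rangle=0\qquad\text{a.e.}
\]
While $X$ is in the branch $(0,\infty)e$, the vector $\dot X$ is parallel to $e$, and $\nabla q(X)=\pm2X$ is a nonzero multiple of $e$, so that $\dot k$ is orthogonal to $e$. Thus $\dot X$ and $\dot k$ are the components of $f(X,\alpha)$ along $e$ and $e^\perp$. Integration gives Theorem~\ref{thm-branch}.

Since $X$ is Lipschitz continuous on $(0,\infty)$, we have $\dot X=0$ a.e. on $\{X=O\}$. Hence $\dot X$ and $\dot k$ are orthogonal a.e. on $(0,\infty)$, and $|\dot X|^2+|\dot k|^2=|f(X,\alpha)|^2\le|f|_\infty^2$.
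\end{proof}

\section{Convergence of the value functions}\label{sec:value}

We now assume~\eqref{eikonal} and apply Section~\ref{sec:ode} with $L=1$, so that $\delta=\e^{1/3}$ and $\tau\le\delta/2$. The cost of a curve $X$ is
\[
J(X)=\int_0^\infty e^{-\lambda t}\ell(X(t))\,dt .
\]
For $y\in\Gamma$, let $\mathcal P(y)$ be the set of $1$-Lipschitz curves $Y:[0,\infty)\to\Gamma$ with $Y(0)=y$. These are exactly the trajectories admitted in the definition of $V_\Gamma(y)$, the control being $\dot Y$. As $\nabla d=0$ on $\Gamma$, they also solve~\eqref{ode}. Thus
\begin{equation}\label{paths}
V_\Gamma(y)=\inf_{\mathcal P(y)}J,\qquad\text{and}\qquad Y=X^{y,\dot Y,\e}\ \text{ for all }Y\in\mathcal P(y),\ \e>0 .
\end{equation}

\begin{lemma}[Cost of a delay]\label{lem-delay}
For every continuous curve $X$ and every $T\ge0$,
\begin{equation}\label{delay}
J(X)\le J(X(T+\cdot))+2MT .
\end{equation}
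Consequently, $V_\Gamma$ is $3M$-Lipschitz on $\Gamma$.
\end{lemma}

\begin{proof}
We have
\[
J(X)-J(X(T+\cdot))=\int_0^Te^{-\lambda t}\ell(X)\,dt-(1-e^{-\lambda T})J(X(T+\cdot)),
\]
and $|J|\le M/\lambda$, whence~\eqref{delay}. Two points $y,z\in\Gamma$ are joined in $\Gamma$ by a path of length $|y_1-z_1|+|y_2-z_2|\le\sqrt2\,|y-z|$. Running along it at unit speed and then following any curve of $\mathcal P(z)$ gives a curve of $\mathcal P(y)$. So $V_\Gamma(y)\le V_\Gamma(z)+2\sqrt2\,M|y-z|$ by~\eqref{delay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-value}]
We proceed in three steps.

\smallskip
{\it Step 1. $\overline V=V_\Gamma$ on $\Gamma$.}
Let $x\in\Gamma$. By Theorem~\ref{thm-traj}, $\omega(x,\alpha)\subset\mathcal P(x)$ for every $\alpha$. By~\eqref{paths}, every $Y\in\mathcal P(x)$ belongs to $\omega(x,\dot Y)$. So $\overline V(x)$ and $V_\Gamma(x)$ are infima of $J$ over the same set.

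\smallskip
{\it Step 2. Lower bound in~\eqref{rate}.}
Let $x\in\R^2$ and $\alpha\in\mathcal A$, and let $Y^\e$ be given by Proposition~\ref{prop-track}. Splitting the integrals at time $\tau$, we get
\[
J(X^\e)\ge J(Y^\e)-M\delta-\lambda^{-1}m_\ell(3\delta).
\]
By~\eqref{paths} and Lemma~\ref{lem-delay}, $J(Y^\e)\ge V_\Gamma(Y^\e(0))\ge V_\Gamma(\overline x)-9M\delta$. It remains to take the infimum over $\alpha$.

\smallskip
{\it Step 3. Upper bound in~\eqref{rate}.}
Starting from $x\in\R^2$, use the constant control $-(\sgn x_1,\sgn x_2)/\sqrt2$ until the first time $T\in[0,\infty]$ at which the trajectory meets $\Gamma$. Then use the control $0$, which keeps it at rest. On $[0,T)$ both coordinates keep their signs, so~\eqref{ode} gives $\frac{d}{dt}|X_i^\e|\le-1/\sqrt2$ for $i=1,2$. Since $r(X^\e(\tau))\le\delta$ by Lemma~\ref{lem-dist}, it follows that $T\le\tau+\sqrt2\,\delta\le2\delta$. Hence $y:=X^\e(2\delta)$ lies on $\Gamma$. By Proposition~\ref{prop-track},
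\[
|y-\overline x|\le|X^\e(2\delta)-Y^\e(2\delta)|+|Y^\e(2\delta)-Y^\e(0)|+|Y^\e(0)-\overline x|\le8\delta .
\]
By~\eqref{paths}, we can change the control after time $2\delta$ so as to follow any curve of $\mathcal P(y)$. Lemma~\ref{lem-delay} then yields
\[
V^\e(x)\le V_\Gamma(y)+4M\delta\le V_\Gamma(\overline x)+28M\delta .
\]
This proves~\eqref{rate}. Since $V_\Gamma(\overline x)=\overline V(\phi_d(x))$ by Step~1, the theorem follows.
\end{proof}

\begin{example}[The exponent $1/3$ is optimal]\label{ex-sharp}
Take the bounded Lipschitz cost $\ell=-\min\{1,r\}$. It vanishes on $\Gamma$, so $V_\Gamma=0$. Let $\e\le1$, $a=(1,1)/\sqrt2$ and $x=\e^{1/3}a$. Then $\nabla d(x)=\e a$, so the constant control $a$ keeps the solution of~\eqref{ode} at $x$. Therefore
\[
V^\e(x)-V_\Gamma(\overline x)\le\frac{\ell(x)}{\lambda}=-\frac{\e^{1/3}}{\sqrt2\,\lambda}.
\]
\end{example}

\appendix
\section{The gradient descent of $d$}\label{sec:descent}

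The following formula is that of~\cite[Proposition~B.2]{cchl25}. Monotonicity of the coordinates gives it without the {\L}ojasiewicz inequality.

\begin{lemma}\label{lem-descent}
For every $x\in\R^2$, the limit $\overline x$ in~\eqref{def-phi} exists, belongs to $\Gamma$, and satisfies $\overline x_i=\sgn(x_i)\sqrt{x_i^2-r(x)^2}$ for $i=1,2$.
\end{lemma}

\begin{proof}
For $\{i,j\}=\{1,2\}$ we have $\dot Z_i=-2Z_j^2Z_i$. So $Z_i$ keeps its sign and $|Z_i|$ is nonincreasing. Hence $Z$ is global and converges. Its limit $\overline x$ is an equilibrium, that is, a point of $\Gamma$. By~\eqref{ident}, $q(\overline x)=q(x)$. As $\overline x_1\overline x_2=0$, this forces
\[
\overline x_1^{\,2}=\max\{q(x),0\}=x_1^2-r(x)^2,\qquad
\overline x_2^{\,2}=\max\{-q(x),0\}=x_2^2-r(x)^2. \qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{acct13}
Y.~Achdou, F.~Camilli, A.~Cutr\`\i, and N.~Tchou.
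\newblock Hamilton-Jacobi equations constrained on networks.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 20(3):413--445, 2013.

\bibitem{at15}
Y.~Achdou and N.~Tchou.
\newblock Hamilton-Jacobi equations on networks as limits of singularly perturbed problems in optimal control: dimension reduction.
\newblock {\em Comm. Partial Differential Equations}, 40(4):652--693, 2015.

\bibitem{bc24}
G.~Barles and E.~Chasseigne.
\newblock {\em On Modern Approaches of Hamilton-Jacobi Equations and Control Problems with Discontinuities}.
\newblock Birkh\"auser/Springer, Cham, 2024.

\bibitem{cchl25}
M.~Camar-Eddine, M.~Chuberre, M.~Haddou, and O.~Ley.
\newblock Approximation of an optimal control problem on a network with a perturbed problem in the whole space.
\newblock arXiv:2504.19554, 2025.

\bibitem{chuberre23}
M.~Chuberre.
\newblock {\em Th\`ese de doctorat}.
\newblock Institut National des Sciences Appliqu\'ees de Rennes, 2023.

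\bibitem{hale80}
J.~K. Hale.
\newblock {\em Ordinary differential equations}.
\newblock Krieger, Huntington, NY, second edition, 1980.

\bibitem{imz13}
C.~Imbert, R.~Monneau, and H.~Zidani.
\newblock A Hamilton-Jacobi approach to junction problems and application to traffic flows.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 19(1):129--166, 2013.

\bibitem{ik19}
H.~Ishii and T.~Kumagai.
\newblock Averaging of Hamilton-Jacobi equations over Hamiltonian flows.
\newblock arXiv:1912.09153, 2019.

\bibitem{katzenberger91}
G.~S. Katzenberger.
\newblock Solutions of a stochastic differential equation forced onto a manifold by a large drift.
\newblock {\em Ann. Probab.}, 19(4):1587--1628, 1991.

\bibitem{kumagai17}
T.~Kumagai.
\newblock Asymptotic analysis for Hamilton-Jacobi equations with large drift term.
\newblock arXiv:1705.01933, 2017.

\end{thebibliography}

\end{document}
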